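# The sharp decay threshold for invisibility in fixed angle scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a real potential on $\mathbb R^n$, $n\ge2$, can fail to scatter a plane wave of fixed direction. Bayliss, Li and Morawetz showed that a compactly supported potential which is invisible in this sense at all energies is zero. We prove the same conclusion for short range potentials satisfying a parabolic decay condition, using only an arbitrarily short interval of energies. No smallness or smoothness is assumed, and bound states are allowed. The condition holds for integrable potentials and, if $n\le4$, for potentials that are $o(|x|^{-(n+1)/2})$. Both statements are optimal in dimensions two, three and four.

## 1. Introduction and statement of results

In this paper we determine how fast a real potential must decay in order to be detected by plane waves arriving from a single direction. We first recall the compactly supported case, and then describe the class of potentials that we consider.

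### 1.1. The compactly supported case

Write $x=(y,z)\in\mathbb R^{n-1}\times\mathbb R$, $r=|x|$, $e=(0,1)$ and $H=-\Delta+V$. The fixed angle problem asks whether $V$ is determined by the far field patterns of the incident waves $e^{ikz}$, $k>0$.

For compactly supported potentials, uniqueness is known for generic potentials [St] and for small ones [BCL], and the leading singularities can be recovered [Ru]. Rakesh and Salo [RS1], [RS2] proved that the two directions $\pm e$ determine a smooth compactly supported potential.

The most basic case of the problem is whether zero data force $V=0$. This was answered affirmatively by Bayliss, Li and Morawetz [BLM]. Like [RS1], their work uses the wave equation and compact support. Compact support also makes the data analytic in $k$, so that one interval of energies determines all the others. This is no longer available for potentials with power decay.

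Invisibility does occur in related problems. There are complex potentials that are invisible in a band of energies [LM], and real Schwartz potentials in the plane that are transparent at one energy [GN].

### 1.2. Short range potentials

Let $L^{2,\sigma}=\langle x\rangle^{-\sigma}L^2(\mathbb R^n)$. We denote by $\mathcal V$ the class of real potentials such that
$$\langle x\rangle^{2\sigma}V\in L^\infty,\qquad V\in L^{2,\sigma},\qquad\text{for some }\sigma>\tfrac12 .$$
It contains every real $V$ with $|V|\le C\langle x\rangle^{-\rho}$, $\rho>\frac{n+1}2$.

We use the following standard facts for $V\in\mathcal V$ and $k>0$; see [Ag], [AH], [Ka] and [Ho, Chapter XIV]. The outgoing resolvent $R_0(k)=(-\Delta-k^2-i0)^{-1}$ maps $L^{2,\sigma}$ to $L^{2,-\sigma}$, with norm $O(1/k)$ for $k\ge1$. The operator $1+R_0(k)V$ is invertible on $L^{2,-\sigma}$. The scattered wave
$$\psi^s_k=-(1+R_0(k)V)^{-1}R_0(k)(Ve^{ikz})$$
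is the unique $H^2_{\rm loc}$ solution of $(H-k^2)(e^{ikz}+\psi^s_k)=0$ for which
$$\lim_{R\to\infty}\frac1R\int_{1<r<R}\Big|\psi^s_k-r^{-\frac{n-1}2}e^{ikr}a(k,x/r)\Big|^2dx=0\tag{1.1}$$
with some $a(k,\cdot)\in L^2(\mathbb S^{n-1})$. With $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, the far field pattern $a$ is given, in the sense of traces, by
$$a(k,\theta)=c_n(k)\,\big(V(e^{ikz}+\psi^s_k)\big)^{\wedge}(k\theta),\qquad c_n(k)\neq0.\tag{1.2}$$
The optical theorem states that
$$\operatorname{Im}g(k)=-k\|a(k,\cdot)\|_{L^2}^2,\qquad\text{where}\quad g(k)=\int Ve^{-ikz}\psi^s_k\,dx.\tag{1.3}$$

Throughout, $I\subset(0,\infty)$ is a nonempty open interval. We call $V$ *invisible on $I$* if $a(k,\cdot)=0$ for all $k\in I$. Equivalently, its total cross section vanishes on $I$.

### 1.3. Main results

Our main result is the following.

**Theorem 1.** *Let $n\ge2$, and let $V\in\mathcal V$ satisfy*
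$$\int_{|y|^2+|z|\le R}z^2|V(x)|\,dx=o(R^2),\qquad R\to\infty.\tag{1.4}$$
*If $V$ is invisible on some interval $I$, then $V=0$. Condition (1.4) holds in each of the following cases:*

1. *$V\in L^1(\mathbb R^n)$;*
2. *$n\le4$ and $V=o(r^{-(n+1)/2})$;*
3. *$n\ge5$ and $V=O(r^{-\rho})$ with $\rho>n-2$.*

Thus every exponent $\rho>\frac{n+1}2$ is admissible when $n\le5$. The same holds in higher dimensions under a condition at zero energy.

**Theorem 2.** *Let $n\ge6$, and let $V$ be real with $|V|\le C\langle x\rangle^{-\rho}$, $\rho>\frac{n+1}2$. Assume that $0$ is not an eigenvalue of $H$. If $V$ is invisible on some interval $I$, then $V=0$.*

The next statement shows that Theorem 1 cannot be improved in low dimensions, even if all energies are used.

**Theorem 3.** *Let $2\le n\le4$. There is a smooth nonzero $V\in\mathcal V$ which is invisible on $(0,\infty)$ and satisfies*
$$|V(x)|\le C\langle x\rangle^{-\frac{n+1}2}e^{-(r-|z|)/2}.\tag{1.5}$$

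**Remark 1.1.** A function satisfying (1.5) lies in weak $L^1$, and the left side of (1.4) is $O(R^2)$. For $2\le n\le4$, therefore, one cannot replace $o$ by $O$, or $L^1$ by weak $L^1$, in Theorem 1. In particular, zero data determine the zero potential among the $O(r^{-\rho})$ elements of $\mathcal V$ if and only if $\rho>\frac{n+1}2$.

**Remark 1.2.** We do not know whether the exponents are optimal for $n\ge5$. We also do not decide whether two nonzero compactly supported potentials can have the same fixed angle data.

### 1.4. Outline of the paper

Section 2 explains the proof of Theorem 1. In Section 3 we continue $g$ to complex energies and compute it on the imaginary axis. Theorems 1 and 2 are proved in Section 4, and Theorem 3 in Section 5. Appendix A contains a decay estimate needed in Section 5.

## 2. Strategy of the proof of Theorem 1

Put $m_k=e^{-ikz}\psi_k^s$, so that $g(k)=\int Vm_k\,dx$. The proof compares two properties of $g$.

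The first holds for every $V\in\mathcal V$. The function $g$ extends meromorphically to the upper half-plane, and for large $\tau$,
$$g(i\tau)=-\int|\nabla\log(1+m_{i\tau})|^2dx .$$
Hence $g$ cannot vanish identically unless $V=0$.

The second comes from invisibility, which determines $\hat V$ on the spheres $|\xi+ke|=k$, $k\in I$. These spheres are tangent to one another at the origin, and $\hat V$ tends to $-g(k)$ along the sphere of radius $k$. If $V$ is integrable, then $\hat V$ is continuous, so $g$ is constant on $I$.

In general we separate the spheres by a parabolic dilation. Condition (1.4) then forces $g$ to be an affine function of $1/k$, and the optical theorem eliminates that possibility.

## 3. The function $g$ at complex energies

For $\operatorname{Im}k\ge0$, $k\ne0$, let $G_k$ be convolution with
$$E_k(x)=e^{-ikz}\,\frac i4\Big(\frac k{2\pi r}\Big)^{\frac{n-2}2}H^{(1)}_{\frac{n-2}2}(kr).$$
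This is a fundamental solution of $-\Delta-2ik\partial_z$, and $G_k=e^{-ikz}R_0(k)e^{ikz}$ for $k>0$. Since $|e^{ik(r-z)}|\le1$, the usual bounds for Hankel functions give
$$|E_k(x)|\le C\big(r^{2-n}+|k|^{\frac{n-3}2}r^{-\frac{n-1}2}\big),\tag{3.1}$$
where the first term may be omitted if $n=2$. Set $T_k=\langle x\rangle^{-\sigma}G_k\langle x\rangle^{-\sigma}$.

**Lemma 3.1.** *The operators $T_k$ are compact on $L^2$. They are norm continuous for $\operatorname{Im}k\ge0$, $k\neq0$, and holomorphic for $\operatorname{Im}k>0$. Moreover,*
$$\|T_k\|\le C(|k|^{-1}+|k|^{-2}).\tag{3.2}$$

*Proof.* For $k\ge1$, (3.2) was recalled in Section 1.2. For $0<k<1$ it follows from the case $k=1$ by dilation, since $\langle kx\rangle\le\langle x\rangle$. For $k<0$ it follows by complex conjugation.

We pass from the real axis to the half-plane by the Phragmén–Lindelöf argument used for sandwiched resolvents in [GHK, Section 2.2]. For $f,h\in C_0^\infty$, consider
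$$\Phi(k)=\frac{k^2}{k+i}\int(T_kf)h\,dx .$$
By (3.1), $\Phi$ is holomorphic in the upper half-plane, continuous on its closure and polynomially bounded. On the real axis $|\Phi|\le C\|f\|_2\|h\|_2$. The same bound therefore holds in the half-plane, which proves (3.2).

Now apply (3.2) with some $\sigma'\in(\frac12,\sigma)$ in place of $\sigma$. It follows that $1_{r<L}T_k1_{r<L}\to T_k$ in norm as $L\to\infty$, locally uniformly in $k$. The truncated operators have weakly singular kernels, and they have all the remaining properties. ∎

Let $W=\langle x\rangle^{2\sigma}V\in L^\infty$ and $v=\langle x\rangle^\sigma V\in L^2$. The operator $1+T_kW$ is invertible for $k>0$, and by (3.2) also for large $|k|$. By the analytic Fredholm theorem,
$$m_k=-\langle x\rangle^{\sigma}(1+T_kW)^{-1}T_kv\in L^{2,-\sigma}$$
is meromorphic in $\operatorname{Im}k>0$ and continuous up to each point of $(0,\infty)$. For $k>0$ it agrees with the function $m_k$ of Section 2. The same regularity holds for $Vm_k\in L^1$ and for $g(k)=\int Vm_k\,dx$. Furthermore,
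$$g(k)=O(|k|^{-1}),\qquad|k|\to\infty.\tag{3.3}$$

The next identity rests on the logarithmic substitution familiar from the theory of positive solutions.

**Proposition 3.2.** *For all large $\tau>0$, the function $m=m_{i\tau}$ is real, $|m|\le\frac12$, and*
$$g(i\tau)=-\int|\nabla\log(1+m)|^2dx.\tag{3.4}$$
*In particular, $g(i\tau)<0$ unless $V=0$.*

*Proof.* The kernel $E=E_{i\tau}$ is positive, and
$$\int E(y,z)\,dy=\frac{e^{\tau(z-|z|)}}{2\tau}\le\frac1{2\tau}.\tag{3.5}$$
Since $|V|\le C\langle z\rangle^{-2\sigma}$, we get $\|E*|V|\|_\infty\le C/\tau$. For large $\tau$, the Neumann series defining $m$ thus converges in $L^\infty$ as well as in $L^{2,-\sigma}$. Hence $m$ is real and $|m|\le\frac12$. We have $m=E*F$, $m\in H^2_{\rm loc}$, and
$$(-\Delta+2\tau\partial_z)m=F,\qquad F=-V(1+m)\in L^{2,\sigma}.\tag{3.6}$$

By (3.5) and Young's inequality in $y$,
$$\|(E*F)(\cdot,z)\|_{L^2_y}\le\frac1{2\tau}\int\|F(\cdot,z')\|_{L^2_y}dz'\le C\|F\|_{L^{2,\sigma}}.$$
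If $F\in C_0^\infty$, the left side tends to zero as $|z|\to\infty$. Indeed, the $L^1_y$ norm is bounded by (3.5), and the $L^\infty_y$ norm tends to zero by (3.1). By density the same holds for all $F\in L^{2,\sigma}$, and so
$$\int_{r<R}m^2dx=o(R).\tag{3.7}$$

Let $\chi\in C_0^\infty$ be radial, nonincreasing and equal to $1$ near $0$, and put $\chi_R=\chi(\cdot/R)$. Multiplying (3.6) by $\chi_Rm/(1+m)$ and integrating by parts gives
$$-\int\chi_RVm=\int\chi_R\frac{|\nabla m|^2}{(1+m)^2}-\int\big(m-\log(1+m)\big)(\Delta+2\tau\partial_z)\chi_R .$$
Since $0\le m-\log(1+m)\le m^2$, the last integral tends to zero by (3.7). This proves (3.4).

If $g(i\tau)=0$, then $m$ is constant, and (3.6) gives $V=0$. ∎

**Corollary 3.3.** *If $V$ is invisible on $I$ and $g(k)=c_0+c_1/k$ on $I$, then $V=0$.*

*Proof.* By Schwarz reflection, the identity $g=c_0+c_1/k$ extends to the upper half-plane. Then (3.3) gives $c_0=0$, and (1.3) shows that $c_1$ is real. Since $g(i\tau)=c_1/(i\tau)$ is also real, $c_1=0$. Now apply Proposition 3.2. ∎

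## 4. The parabolic dilation. Proof of Theorems 1 and 2

Define
$$V_R(y,z)=R^{\frac{n+1}2}V(R^{1/2}y,Rz),\qquad \Omega=\Big\{(\eta,\zeta):\ \zeta<0,\ -\frac{|\eta|^2}{2\zeta}\in I\Big\}.$$

**Proposition 4.1.** *Let $V\in\mathcal V$ be invisible on $I$. Then, as $R\to\infty$,*
$$\widehat{V_R}(\eta,\zeta)\to-g\Big(-\frac{|\eta|^2}{2\zeta}\Big)\quad\text{in }L^\infty_{\rm loc}(\Omega).\tag{4.1}$$
*If in addition $z^NV_R\to0$ in $\mathcal S'$, then $g|_I$ is a polynomial in $1/k$ of degree less than $N$.*

*Proof.* The function $b(k,\xi)=\widehat{Vm_k}(\xi)$ is continuous on $(0,\infty)\times\mathbb R^n$, and $b(k,0)=g(k)$. The map $(k,\theta)\mapsto\xi=k(\theta-e)$ is a diffeomorphism from $(0,\infty)\times(\mathbb S^{n-1}\setminus\{e\})$ onto $\{\xi_n<0\}$, and
$$k(\xi)=-\frac{|\xi|^2}{2\xi_n}.$$

Approximating $V$ in $L^{2,\sigma}$ by test functions, we see that the traces of $\hat V$ on the spheres $k(\xi)=k$ agree with $\hat V$ for almost every $(k,\theta)$. Thus (1.2) gives
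$$\hat V(\xi)=-b(k(\xi),\xi)\qquad\text{for almost every }\xi\text{ with }k(\xi)\in I.$$
Now $\widehat{V_R}(\eta,\zeta)=\hat V(\xi_R)$, where $\xi_R=(R^{-1/2}\eta,R^{-1}\zeta)$. Locally uniformly on $\Omega$, we have $\xi_R\to0$ and $k(\xi_R)\to-|\eta|^2/(2\zeta)$. This proves (4.1).

If $z^NV_R\to0$, the continuous limit in (4.1) is annihilated by $\partial_\zeta^N$. For fixed $\eta\ne0$ it is therefore a polynomial in $\zeta$ of degree less than $N$. Since $1/k=-2\zeta/|\eta|^2$, the second assertion follows. ∎

### 4.1. Proof of Theorem 1

By (1.4), uniformly in $L\ge1$,
$$\int_{|y|^2+|z|\le L}z^2|V_R|\,dx=R^{-2}\int_{|y|^2+|z|\le LR}z^2|V|\,dx=L^2o(1),\qquad R\to\infty.$$
Summing over dyadic $L$ shows that $z^2V_R\to0$ in $\mathcal S'$. Proposition 4.1 and Corollary 3.3 give $V=0$.

It remains to check (1.4) in the three cases.

1. Here $z^2/R^2\le1$ on the domain of integration, and dominated convergence applies.

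2. We have $|V|\le\omega(|z|)|z|^{-(n+1)/2}$, where $\omega$ is bounded and tends to zero at infinity. Since $n\le4$, the integral is at most
$$CR^{\frac{n-1}2}\int_0^R\omega(z)z^{\frac{3-n}2}dz=o(R^2).$$

3. We may assume $\rho<n+2$. As $\rho>3$, the integral is at most
$$C\int_{|y|^2\le R}\langle y\rangle^{3-\rho}dy\le CR^{\frac{n+2-\rho}2}=o(R^2).\qquad∎$$

### 4.2. Proof of Theorem 2

Choose an integer $N>\rho$. Then $|z^NV_R|\le CR^{\frac{n+1}2-\rho}|z|^{N-\rho}$, so $g|_I$ is a polynomial in $1/k$ by Proposition 4.1. By continuation through the upper half-plane, $g$ equals this polynomial on all of $(0,\infty)$. In view of Corollary 3.3, it suffices to show that $g(k)=o(k^{-2})$ as $k\to0^+$.

We use the following low energy facts for $n\ge5$ [Je]. If $\alpha,\beta>\frac12$ and $\alpha+\beta>2$, then $R_0(k):L^{2,\alpha}\to L^{2,-\beta}$ is norm continuous on $[0,1]$. Moreover, $1+R_0(0)V$ is invertible on $L^{2,-\rho/2}$ when $0$ is not an eigenvalue of $H$.

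Put $F=Ve^{ikz}$. As $\sigma+\rho/2>2$, the functions $R_0(k)F$, $R_0(k)\bar F$ and $\psi^s_k$ remain bounded in $L^{2,-\rho/2}$ as $k\to0^+$. Since $\psi^s_k=-R_0(k)(F+V\psi_k^s)$,
$$g(k)=-\int v\,T_kv\,dx-\int(R_0(k)\bar F)\,V\psi^s_k\,dx .$$
The second term is $O(1)$. By (3.2), $k^2T_k$ is bounded for $k\le1$, and by (3.1) its matrix elements between test functions tend to zero. Hence the first term is $o(k^{-2})$. ∎

## 5. Optimality of the decay condition. Proof of Theorem 3

Let $2\le n\le4$, and write $s=\operatorname{sech}z$, $t=\tanh z$.

### 5.1. Reduction to a semilinear equation

We look for scattering solutions that are rational in $k$, apart from the factor $e^{ikz}$. This is the ansatz behind the one-dimensional reflectionless potentials of Kay and Moses [KM]. Suppose that
$$-\Delta u=2(u-1)\,\partial_z(tu),\tag{5.1}$$
and put
$$V=-2\partial_z(tu),\qquad\varphi=su,\qquad\phi_\pm=e^{\pm z}\varphi .$$
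Then $\Delta\varphi=s(\Delta u+u+V)$ and $\Delta u=(u-1)V$. Therefore
$$(1-\Delta)\varphi=-V\varphi,\qquad V=-\partial_z(\phi_+-\phi_-).\tag{5.2}$$
The first equation gives $(\Delta+2ik\partial_z-V)\phi_\pm=2(ik\pm1)\partial_z\phi_\pm$. By the second, the function
$$\psi_k=e^{ikz}\Big(1-\frac{\phi_+}{2(1+ik)}-\frac{\phi_-}{2(1-ik)}\Big)\tag{5.3}$$
solves $(H-k^2)\psi_k=0$ for every real $k$.

**Proposition 5.1.** *Equation (5.1) has a nonzero solution $u\ge0$ which belongs to $L^4(\mathbb R^n)$ and is bounded together with all its derivatives.*

**Lemma 5.2.** *For such a solution, $V$ satisfies (1.5), and $0\le\phi_\pm\le C\langle x\rangle^{-\frac{n-1}2}e^{-(r\mp z)}$.*

Proposition 5.1 is proved in Sections 5.2 and 5.3, and Lemma 5.2 in Appendix A. We shall use the elementary bound
$$\int_{|x|=r}e^{-c(r-|z|)}dS\le C_c\,r^{\frac{n-1}2},\qquad c>0,\quad r\ge1.\tag{5.4}$$

*Proof of Theorem 3.* By (1.5) and (5.4), $V\in\mathcal V$ with any $\sigma\in(\frac12,\frac34)$. It is nonzero, because $-1$ is an eigenvalue of $H$ by (5.2). Lemma 5.2 and (5.4) give
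$$\int_{|x|=r}|\psi_k-e^{ikz}|^2dS=O(r^{-\frac{n-1}2}).$$
Thus $\psi_k-e^{ikz}$ satisfies (1.1) with $a=0$ for every $k>0$. ∎

### 5.2. Solutions on large balls

We combine the blow-up method of [GS] with a degree argument, as in [FLN]. For $R\ge2$ and $\lambda\ge0$, consider
$$-\Delta u=2(u-1)\partial_z(tu)+\lambda s^2\ \text{ in }B_R,\qquad u|_{\partial B_R}=0.\tag{5.5}$$
In this subsection, solutions are understood to be smooth on $\overline{B_R}$, positive in $B_R$ and even in $z$.

The equation is invariant under reflections in hyperplanes parallel to $e$. The difference of two solutions satisfies a linear elliptic equation with bounded coefficients. The method of moving planes [BN] therefore shows that $u$ is radial in $y$, and that $\partial_{y_1}u<0$ for $y_1>0$.

Fix a radial nonincreasing $\chi_0\in C_0^\infty(B_1)$ that equals $1$ on $B_{1/2}$, and put $\chi=\chi_0^4$. Then $|\Delta\chi|\le C\chi^{1/2}$ and $z\partial_z\chi\le0$.

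**Lemma 5.3.** *There are constants $\lambda_0,A,M_0$, independent of $R$, such that every solution of (5.5) satisfies*
$$\lambda\le\lambda_0,\qquad u\le1+\frac A{z\tanh z},\qquad u\le M_0.\tag{5.6}$$

*Proof.* The function $\varphi=su$ satisfies
$$(1-\Delta)\varphi=\varphi^2\cosh z+\partial_z(\varphi^2\sinh z)+\lambda s^3.$$
Testing against $\chi$ gives
$$\int\varphi^2\chi+\lambda\int s^3\chi\le C\Big(\int\varphi^2\chi\Big)^{1/2},$$
which bounds $\lambda$.

Next, let $q=1/(zt)$ and $b=\max_{\overline{B_R}}zt(u-1)$, and suppose that $b\ge1$. The maximum is attained at an interior point with $z\ne0$. At that point $u=1+bq$, $\partial_zu=bq'$ and $\Delta u\le bq''$. Since $(tq)'=-z^{-2}$, (5.5) gives
$$-bq''\le2bq(s^2-bz^{-2})+\lambda s^2.$$
Hence
$$2b\le z^2q''/q+2z^2s^2+\lambda_0z^2s^2/q.$$
The right side is bounded in $z$, which proves the second estimate.

Finally, suppose that $M=\max u\to\infty$ along a sequence of solutions. The maxima are attained on $y=0$, and by the second estimate they lie in $|z|\le CM^{-1/2}$. By interior elliptic estimates, a subsequence of the functions $M^{-1}u(M^{-1/2}x)$ converges in $C^2_{\rm loc}(\mathbb R^n)$. The limit $U\ge0$ has maximum $1$ and satisfies
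$$-\Delta U=2U\partial_z(zU)=U^2+\partial_z(zU^2).$$
We apply the test function method [MP]. With $\chi_L=\chi(\cdot/L)$,
$$\int U^2\chi_L\le-\int U\Delta\chi_L\le CL^{\frac{n-4}2}\Big(\int_{r>L/2}U^2\chi_L\Big)^{1/2}.$$
Since $n\le4$, this first shows that $U\in L^2$. Letting $L\to\infty$ then gives $U=0$, a contradiction. ∎

**Lemma 5.4.** *For every $R\ge2$, problem (5.5) with $\lambda=0$ has a solution $u_R$.*

*Proof.* Let $X$ be the space of continuous functions on $\overline{B_R}$ that are even in $z$. For $w\in X$, let $K_\lambda w=u\in X$ be the solution of
$$-\Delta u+2(1-w)t\,\partial_zu+2s^2u=s^2(2w^2+\lambda),\qquad u|_{\partial B_R}=0.$$
By the maximum principle and the $W^{2,p}$ theory [GT, Chapter 9], the map $(\lambda,w)\mapsto K_\lambda w$ is continuous and compact, and $K_\lambda w\ge0$. Nonzero fixed points are smooth and positive, and they solve (5.5).

For $\|w\|\le1$ we have $\|K_0w\|\le C_R\|w\|^2$. Hence $1-K_0$ has Leray–Schauder degree $1$ on a small ball about $0$.

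By Lemma 5.3, all fixed points of all the maps $K_\lambda$ have norm at most $M_0$, and there are none for $\lambda>\lambda_0$. The degree of $1-K_0$ on the ball of radius $M_0+1$ is therefore $0$. It follows that $K_0$ has a nonzero fixed point. ∎

### 5.3. Proof of Proposition 5.1

By (5.6) and interior estimates, $u_R\to u$ in $C^\infty_{\rm loc}$ along a sequence $R\to\infty$. The limit solves (5.1), obeys (5.6) and has bounded derivatives of all orders. It is even in $z$ and nonincreasing in $|y|$. We must show that $u\ne0$ and that $u\in L^4$.

*Step 1: the limit as $|y|\to\infty$ is $0$ or $1$.* The translates of $u$ in $y$ converge in $C^\infty_{\rm loc}$ to an even, bounded function $p(z)\ge0$, which solves $-p''=2(p-1)(tp)'$. Direct differentiation shows that $(tp)'+t^2p^2-2p$ is constant. With $p_0=p(0)$, this reads
$$tp'=s^2(p-p_0)+t^2(2p-p^2-p_0).\tag{5.7}$$

If $p_0>1$, then (5.7) gives $p'\le-c<0$ for large $z$, which is impossible.

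If $0<p_0<1$, then $p''(0)>0$, so $p_0<p(z_1)<1$ for some small $z_1>0$. Choose $p_1$ with $1<p_1<1+\sqrt{1-p_0}$. By (5.7), $p'\ge c>0$ whenever $z\ge z_1$ and $p(z_1)\le p\le p_1$. Thus $p\ge p_1$ for all large $z$, contrary to (5.6).

Hence $p_0\in\{0,1\}$. Since $p'(0)=0$, uniqueness for the differential equation gives $p\equiv p_0$.

*Step 2: the limit is $0$.* In $B_R\cap\{y_1>0\}$, the function $w=-\partial_{y_1}u_R$ is positive and solves $-\Delta w=\beta\partial_zw+\gamma w$, where
$$\beta=2(u_R-1)t,\qquad\gamma=2\partial_z(tu_R)+2(u_R-1)s^2.$$
Let $f$ be a real test function supported in this set. Multiplying by $f^2/w$ and completing the square gives
$$\int\gamma f^2\le\int|\nabla f-\tfrac12\beta fe|^2.$$
Let $R\to\infty$, and then translate $f$ to $y_1=+\infty$. If $p\equiv1$, we obtain
$$\int2s^2f^2\le\int|\nabla f|^2\qquad\text{for all }f\in C_0^\infty(\mathbb R^n).$$
This is false, because $(-\partial_z^2-2s^2)s=-s$. Therefore $p\equiv0$.

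*Step 3: a weighted $L^1$ bound.* Extend $u_R$ by zero. Its outer normal derivative on $\partial B_R$ is nonpositive, so (5.1) gives
$$-\Delta u_R+\partial_z\big(t(2u_R-u_R^2)\big)\le s^2u_R^2\quad\text{in }\mathcal D'(\mathbb R^n),\tag{5.8}$$
with equality in $B_R$. Testing against $s^{1/2}$ yields
$$\int s^{1/2}u_R\,Q\,dx\le0,\qquad Q=\tfrac12t^2\big(\tfrac32-u_R\big)+s^2\big(\tfrac12-u_R\big).\tag{5.9}$$
By (5.6), there is $Z$, independent of $R$, such that $Q\ge\frac1{16}$ and $|t|(2-u_R)\ge\frac12$ for $|z|\ge Z$. Also, $Q\ge\frac14$ wherever $u_R\le\frac14$.

Hence (5.9) forces $u_R(0,z)>\frac14$ for some $|z|\le Z$, and so $u\neq0$.

By Step 2 and monotonicity in $|y|$, there is $Y$ such that $u_R\le\frac14$ on $\{|y|\ge Y,\ |z|\le Z\}$ for all large $R$ in our sequence. Thus $Q\ge\frac1{16}$ outside a fixed compact set, and (5.9) gives
$$\int s^{1/2}u_R\,dx\le C.\tag{5.10}$$

*Step 4: integrability.* Multiplying the equation in $B_R$ by $u_R$ and using (5.6) and (5.10), we find
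$$\int|\nabla u_R|^2+\int s^2u_R^2=\frac43\int s^2u_R^3\le C.\tag{5.11}$$

Put
$$N(z)=\int u_R\,dy,\qquad J=-N'+t\int(2u_R-u_R^2)\,dy.$$
The function $J$ is odd, and $J'\le s^2\int u_R^2\,dy$ by (5.8). Hence $J\le C$ for almost every $z>0$. For $z\ge Z$ this gives $-N'+N/2\le C$. Since $N$ is even and compactly supported, $N\le2C$ for $|z|\ge Z$.

The Gagliardo–Nirenberg inequality in $y$, together with (5.11), now gives
$$\int_{|z|\ge Z}u_R^{\frac{2n}{n-1}}dx\le C\sup_{|z|\ge Z}N^{\frac2{n-1}}\int|\nabla_yu_R|^2dx\le C.$$
The region $|z|\le Z$ is controlled by (5.10). By Fatou's lemma, $u\in L^{2n/(n-1)}\cap L^\infty\subset L^4$. ∎

## Appendix A. Proof of Lemma 5.2

Let $G$ be the decaying fundamental solution of $1-\Delta$. For $r\ge1$ we have $G\asymp r^{-(n-1)/2}e^{-r}$ and $G'=-G(1+O(1/r))$. Put $d_\pm=r\mp z$ and $\mathcal K_\pm=\partial_z(e^{\pm z}G)$. Then
$$|\mathcal K_\pm|\le Cr^{1-n}\quad(r\le1),\qquad|\mathcal K_\pm|\le Cr^{-\frac{n+1}2}e^{-3d_\pm/4}\quad(r\ge1).$$
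By (5.4), $e^{d_\pm/2}\mathcal K_\pm\in L^p$ for $1<p\le\frac54$.

Both $\varphi$ and $V$ are bounded. Thus (5.2) gives $\varphi=-G*(V\varphi)$ and
$$V=\mathcal K_+*(V\phi_+)-\mathcal K_-*(V\phi_-).\tag{A.1}$$
Here $0\le\phi_\pm\le2u\in L^4\cap L^\infty$. Applying the inequalities of Hölder and Young to (A.1) four times, we obtain $V\in L^p$ successively for all $p>4$, $p>2$, $p>\frac43$ and $p>1$. In particular, $V\phi_\pm\in L^1$.

Let $\mathcal M(L)=\sup_{r\ge L}|V|$. Splitting the integrals in (A.1) at $|x'|=L/2$, we get for $L\ge2$
$$\mathcal M(L)\le CL^{-\frac{n+1}2}+C\|u\|_{L^5(r\ge L/2)}\,\mathcal M(L/2).$$
The coefficient of $\mathcal M(L/2)$ tends to zero. Iteration therefore gives
$$|V|\le C\langle x\rangle^{-\frac{n+1}2}.\tag{A.2}$$

Next, let $\Psi=(1-r^{-1/4})G$. Since $V=O(r^{-3/2})$,
$$(1-\Delta+V)\Psi=G\big(\tfrac12r^{-5/4}+O(r^{-3/2})\big)>0$$
for large $r$, where also $1+V>0$. The function $\varphi$ tends to zero at infinity, because $u$ is Lipschitz and lies in $L^4$. The maximum principle gives $\varphi\le C\Psi$ outside a ball. This is the asserted bound on $\phi_\pm$.

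Finally, put $\tilde\phi_\pm=e^{d_\pm/2}\phi_\pm$. By (5.4) and (A.2), $\tilde\phi_\pm\in L^5$ and $V\tilde\phi_\pm\in L^1$. The functions $d_\pm$ are subadditive, so
$$e^{d_\pm/2}\,|\mathcal K_\pm*(V\phi_\pm)|\le\big(e^{d_\pm/2}|\mathcal K_\pm|\big)*\big(|V|\tilde\phi_\pm\big).$$
Splitting at $|x'|=|x|/2$ and using (A.2), we bound the right side by $C\langle x\rangle^{-(n+1)/2}$. Together with (A.1), this proves (1.5). ∎

## References

[Ag] S. Agmon, *Spectral properties of Schrödinger operators and scattering theory*, Ann. Scuola Norm. Sup. Pisa 2 (1975).

[AH] S. Agmon, L. Hörmander, *Asymptotic properties of solutions of differential equations with simple characteristics*, J. Analyse Math. 30 (1976).

[BCL] J. A. Barceló, C. Castro, T. Luque, C. J. Meroño, A. Ruiz, M. C. Vilela, *Uniqueness for the inverse fixed angle scattering problem*, J. Inverse Ill-Posed Probl. 28 (2020).

[BLM] A. Bayliss, Y. Li, C. S. Morawetz, *Scattering by a potential using hyperbolic methods*, Math. Comp. 52 (1989).

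[BN] H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991).

[FLN] D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, *A priori estimates and existence of positive solutions of semilinear elliptic equations*, J. Math. Pures Appl. 61 (1982).

[GHK] C. Guillarmou, A. Hassell, K. Krupchyk, *Eigenvalue bounds for non-self-adjoint Schrödinger operators with non-trapping metrics*, Anal. PDE 13 (2020).

[GN] P. G. Grinevich, R. G. Novikov, *Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials*, Comm. Math. Phys. 174 (1995).

[GS] B. Gidas, J. Spruck, *A priori bounds for positive solutions of nonlinear elliptic equations*, Comm. PDE 6 (1981).

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Ho] L. Hörmander, *The Analysis of Linear Partial Differential Operators II*, Springer, 1983.

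[Je] A. Jensen, *Spectral properties of Schrödinger operators and time-decay of the wave functions. Results in $L^2(\mathbb R^m)$, $m\ge5$*, Duke Math. J. 47 (1980).

[Ka] T. Kato, *Growth properties of solutions of the reduced wave equation with a variable coefficient*, Comm. Pure Appl. Math. 12 (1959).

[KM] I. Kay, H. E. Moses, *Reflectionless transmission through dielectrics and scattering potentials*, J. Appl. Phys. 27 (1956).

[LM] F. Loran, A. Mostafazadeh, *Broadband directional invisibility*, arXiv:2308.03689.

[MP] E. Mitidieri, S. I. Pohozaev, *A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities*, Proc. Steklov Inst. Math. 234 (2001).

[RS1] Rakesh, M. Salo, *The fixed angle scattering problem and wave equation inverse problems with two measurements*, Inverse Problems 36 (2020).

[RS2] Rakesh, M. Salo, *Fixed angle inverse scattering for almost symmetric or controlled perturbations*, SIAM J. Math. Anal. 52 (2020).

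[Ru] A. Ruiz, *Recovery of the singularities of a potential from fixed angle scattering data*, Comm. PDE 26 (2001).

[St] P. Stefanov, *Generic uniqueness for two inverse problems in potential scattering*, Comm. PDE 17 (1992).
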